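\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Nonlinear growth of matter density perturbations in 4D Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar field of regularized 4D Einstein-Gauss-Bonnet gravity drops out of the linearized cosmological equations, so the usual nonlinear perturbation theory of scalar-tensor models does not apply. We extend the linear growth equation of this theory into the nonlinear regime. When the scalar follows the local scale factor at first order, the density contrast is a cubic polynomial in the tidal tensor, through third order and on all scales. This fixes the tree-level bispectrum and the one-loop power spectrum. For two-dimensional flows the subhorizon Poisson equation closes to all orders as a Monge-Amp\`ere equation. We prove that finite sums of modes with wave vectors in a plane lattice extend to exact solutions on any finite time interval, despite the strong coupling. We also give explicit solutions without symmetry in which $\delta/(1+\delta)$ obeys the linear growth equation exactly.
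\end{abstract}

\maketitle

\section{Introduction}

By the Lovelock theorem \cite{lovelock}, the Gauss-Bonnet invariant affects the field equations of a metric theory only above four dimensions. Glavan and Lin proposed to retain its effect by dividing the coupling by $D-4$ and sending the dimension $D$ to four \cite{GL}. This limit does not exist for a general metric \cite{critics}, and two well-defined theories have taken its place. One is a Horndeski theory \cite{ST,kobayashi}, and the other gives up invariance under time diffeomorphisms \cite{AGM}. We work with the first and call it 4D Einstein-Gauss-Bonnet (EGB) gravity.

Structure formation in this model was studied by Haghani \cite{haghani}, who derived a linear growth equation for subhorizon dust perturbations, solved it numerically and compared it with $f\sigma_8$ data. Later work added the integrated Sachs-Wolfe effect \cite{isw} and the linear equations of the scalar-tensor theory, including scalar charge and spatial curvature \cite{clifton,zanoletti}. Spherical dust collapse has also been solved in the $D\to4$ limit \cite{collapse}.

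To our knowledge, the growth of general perturbations has not been obtained beyond linear order. The obstacle is that the linearized scalar equation is empty on the background of \cite{GL,haghani}. This is the strong coupling problem \cite{kobayashi,AGM}. The nonlinear dynamics was left open in \cite{kobayashi}, and recent work addresses the problem by adding torsion to the theory \cite{torsion}. The nonlinear perturbation theory of Horndeski models \cite{KKY,TTY} inverts the linearized scalar equation at every order, so its formulas are indeterminate here. It is not even clear that a solution of the linear equations approximates any exact solution.

In this paper we write the field equations in a form which shows that the scalar need not be solved for. Our main result is the relation \eqref{law} between the density and the tidal tensor, together with the growth equation \eqref{growth} that follows from it. Both hold through third order at every wavelength. For flows that depend on two spatial coordinates we obtain the subhorizon Poisson equation \eqref{MA} to all orders, and we prove that the relativistic perturbation series converges to an exact solution. We also find an explicit family of fully nonlinear solutions, and we determine the sign of the Gauss-Bonnet effect on their growth.

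Section \ref{model} presents the field equations. In section \ref{cosmology} we review the background and split the exact equations around it. Section \ref{pert} treats the matter perturbations, and section \ref{conclusion} discusses the results and their limits.

\section{The Model}\label{model}

The action of the theory is \cite{ST,kobayashi}
\begin{align}\label{act}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\Big[R-2\Lambda+\alpha\Big(\phi\,\mathcal G+4G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-4(\partial\phi)^2\Box\phi+2(\partial\phi)^4\Big)\Big]+S_m,
\end{align}
where $\mathcal G$ is the Gauss-Bonnet invariant. The matter is dust, $T^{\mu\nu}=\rho u^\mu u^\nu$. Our $\alpha$ equals $\alpha/\kappa^2$ of \cite{haghani}, and the dimensionless coupling used there is $\beta=\alpha H_0^2$.

The term multiplying $\alpha$ is the $D\to4$ limit of $(\sqrt{-g}\,\mathcal G-\sqrt{-\tilde g}\,\tilde{\mathcal G})/(D-4)$ with $\tilde g=e^{-2\phi}g$ \cite{ST}. The two curvature tensors are related by
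\begin{align}\label{hat}
\hat R^{\mu\nu}{}_{\rho\sigma}\equiv e^{-2\phi}\tilde R^{\mu\nu}{}_{\rho\sigma}=R^{\mu\nu}{}_{\rho\sigma}+4\delta^{[\mu}_{[\rho}B^{\nu]}_{\sigma]},\qquad
B^\mu_\nu=\nabla^\mu\nabla_\nu\phi+\nabla^\mu\phi\nabla_\nu\phi-\tfrac12\delta^\mu_\nu(\partial\phi)^2,
\end{align}
which we abbreviate as $\hat R=R+4\delta B$. The metric variation gives the difference of the Lanczos tensors
$-\frac18\delta^{\mu\mu_1\dots\mu_4}_{\nu\nu_1\dots\nu_4}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}$
of $R$ and $\hat R$, divided by $D-4$. We factor this difference as $(R-\hat R)(R+\hat R)$. Contracting the Kronecker delta contained in $R-\hat R$ cancels the $D-4$. With the notation
\begin{align}
(B*R)^\mu_\nu\equiv\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}B^{\nu_1}_{\mu_1}R^{\nu_2\nu_3}{}_{\mu_2\mu_3},
\end{align}
the known field equations \cite{ST} become
\begin{align}
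&\E^\mu_\nu\equiv G^\mu_\nu+\Lambda\delta^\mu_\nu+\frac\alpha2\big(B*(R+\hat R)\big)^\mu_\nu=8\pi G\,T^\mu_\nu,\label{fe}\\
&\hat{\mathcal G}\equiv\tfrac14\delta^{\mu_1\dots\mu_4}_{\nu_1\dots\nu_4}\hat R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\hat R^{\nu_3\nu_4}{}_{\mu_3\mu_4}=0.\label{se}
\end{align}
The trace of $B*(R+\hat R)$ is $\hat{\mathcal G}-\mathcal G$, so the trace of \eqref{fe} is free of the scalar:
\begin{align}\label{trace}
R+\frac\alpha2\mathcal G=4\Lambda+8\pi G\rho.
\end{align}
Diffeomorphism invariance gives $\nabla_\mu\E^\mu_\nu=0$ whenever \eqref{se} holds.

For $3\times3$ matrices we will use
\begin{align}
e_2(M,N)=\tfrac12\big(\tr M\tr N-\tr MN\big),\qquad e_2(M)=e_2(M,M),\qquad e_3(M)=\det M.
\end{align}
Multiples of the unit matrix are written as numbers.

\section{Cosmology}\label{cosmology}

We take a flat FRW background with cosmic time $t$ and $\phi=\ln a$. This is the solution with zero scalar charge \cite{kobayashi}. It has $\hat R=0$ and
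\begin{align}
\bar B^0_0=-\dot H-\tfrac12H^2,\qquad \bar B^i_j=-\tfrac12H^2\delta^i_j,
\end{align}
where a bar denotes a background value. The Friedmann equations are
\begin{align}\label{frid}
3(H^2+\alpha H^4)=8\pi G\bar\rho+\Lambda,\qquad \Gamma\dot H=-4\pi G\bar\rho,\qquad \Gamma\equiv1+2\alpha H^2.
\end{align}
We assume throughout that $H$, $\Gamma$ and $\bar\rho$ are positive. Let us define
\begin{align}
r=1+\frac{4\alpha\dot H}{\Gamma},\qquad G_{eff}=\frac{r}{\Gamma}G,\qquad \mu=4\pi G_{eff}\bar\rho=-r\dot H,\qquad \T=\partial_t^2+2H\partial_t.
\end{align}
Here $G_{eff}$ and $r-1$ are the effective gravitational constant and the anisotropic stress parameter of \cite{haghani}, and $r$ is the squared speed of tensor modes \cite{kobayashi}. Since $\bar\rho\propto a^{-3}$, we have
\begin{align}\label{ids}
\ddot H=-(2+r)H\dot H,\qquad \dot r=-(r-1)(1+2r)H.
\end{align}

Now consider an arbitrary dust solution. We use an orthonormal frame whose time leg is $u^\mu$, and we let $t$ be proper time along the flow. The symbol $\Delta$ denotes the difference between a frame component and its background value at the same $t$, and $\delta=\rho/\bar\rho-1$. Equation \eqref{hat} gives $\bar R=-4\delta\bar B$ and $\hat R=\Delta R+4\delta\Delta B$. The product $B_1*(\delta B_2)$ is symmetric in $B_1$ and $B_2$, so $\Delta B*\bar R=\bar B*(\Delta R-\hat R)$. Substituting this in \eqref{fe}, one obtains the exact decomposition
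\begin{align}\label{split}
\E=\bar\E+\mathcal L+\frac\alpha2\,\Delta B*(\Delta R+\hat R),\qquad
\mathcal L^\mu_\nu\equiv\Delta G^\mu_\nu+\alpha(\bar B*\Delta R)^\mu_\nu.
\end{align}
The scalar perturbation appears only in the last term, which is quadratic.

The curvature can be described by symmetric matrices $P$, $\lambda$ and $\hat\lambda$, defined by
\begin{align}
\Delta R^{0i}{}_{0j}=-P_{ij},\qquad \Delta R^{ij}{}_{kl}=4\delta^{[i}_{[k}\lambda^{j]}_{l]},\qquad \hat R^{ij}{}_{kl}=4\delta^{[i}_{[k}\hat\lambda^{j]}_{l]},
\end{align}
and by the mixed components $R^{0i}{}_{jk}$, which we denote collectively by $b$. The matrix $P$ is the tidal tensor felt by the dust, with the background subtracted. From \eqref{hat}, $\Delta B^i_j=(\hat\lambda-\lambda)_{ij}$. The linear part of \eqref{split} has the components
\begin{align}\label{L}
\mathcal L^0_0=-2\Gamma\tr\lambda,\qquad \mathcal L^0_i=\Gamma G^0_i,\qquad
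\mathcal L^i_j=\Gamma\big[(\tr P-P)-r(\tr\lambda-\lambda)\big]_{ij}.
\end{align}
The $(00)$ component of the quadratic term is $4\alpha[e_2(\hat\lambda)-e_2(\lambda)]$. Hence the $(00)$ field equation is exactly
\begin{align}\label{00}
2\Gamma\tr\lambda+4\alpha\big[e_2(\lambda)-e_2(\hat\lambda)\big]=8\pi G\bar\rho\,\delta.
\end{align}
To evaluate \eqref{trace}, put $m=\ddot a/a-P$ and $\kappa=H^2+\tr\lambda-\lambda$. Then $R=2\tr(m+\kappa)$ and $\mathcal G=8\tr(m\kappa)+O(b^2)$. Subtracting the background gives
\begin{align}
2\Gamma(1+r)\tr\lambda-2\Gamma\tr P-8\alpha\,e_2(P,\lambda)=8\pi G\bar\rho\,\delta+O(b^2).
\end{align}
We eliminate $\tr\lambda$ between the last two equations and find
\begin{align}\label{master}
\mu\,\delta=\tr P+\frac{2\alpha}{\Gamma}\Big\{2e_2(P,\lambda)+(1+r)\big[e_2(\lambda)-e_2(\hat\lambda)\big]\Big\}+O(b^2).
\end{align}
No expansion in $\delta$ has been made so far.

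\section{Matter density perturbations}\label{pert}

We begin with first order in a small amplitude $\epsilon$. In the comoving synchronous gauge a scalar perturbation has the form
\begin{align}\label{lin}
ds^2=-dt^2+a^2\big[(1+2\epsilon\zeta)\delta_{ij}-2\epsilon\xi_{ij}\big]dq^idq^j,\qquad
\phi=\ln a+\epsilon(\zeta+\chi),\qquad \delta=\epsilon\delta_1,
\end{align}
where $\xi_{ij}$ is a Hessian. The gauge invariant variable $\chi$ measures the departure of $e^\phi$ from the local scale factor. The $(0i)$ equation gives $\dot\zeta=0$, and the Codazzi equation then gives $b=O(\epsilon^2)$. By mass conservation, the residual gauge freedom can be used to set $\xi_{ij}=\partial_i\partial_j\nabla^{-2}\delta_1$. The first order curvatures are
\begin{align}\label{first}
P=\epsilon\,\T\xi,\qquad \lambda=-\epsilon\Big(\frac{\partial\partial\zeta}{a^2}+H\dot\xi\Big),\qquad \hat\lambda=\epsilon\,\frac{\partial\partial\chi}{a^2},
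\end{align}
and $\Delta B^0_i$ is proportional to $\epsilon\,\partial_i\dot\chi$. Equation \eqref{00} becomes
\begin{align}\label{integral}
a^2\big(H\dot\delta_1-\dot H\delta_1\big)=-\nabla^2\zeta,
\end{align}
so that $\lambda=-\epsilon\dot H\xi$. Differentiating \eqref{integral} and using \eqref{ids}, we obtain
\begin{align}\label{lingrowth}
\T\delta_1=\mu\,\delta_1.
\end{align}
Thus $P=\epsilon\mu\xi=r\lambda$ at first order, which is the remaining equation $\mathcal L^i_j=0$.

Equation \eqref{lingrowth} is the growth equation of \cite{haghani}, and for the comoving density contrast it holds on all scales. Its solutions are $H$ and
\begin{align}
D=H\,\I_3,\qquad \I_n\equiv\int^t\frac{dt'}{(aH)^{n-1}},
\end{align}
with arbitrary lower limits. This is the form found by Heath in general relativity \cite{heath}. It is expected in any theory whose spherical collapse follows the Friedmann equation \cite{birkhoff}.

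The function $\chi$ is not determined at first order. It is restricted only by the $\epsilon^2$ term of \eqref{se}. The choice $\chi=0$ always satisfies this restriction, because the only first order components of $\hat R$ are then $\hat R^{0i}{}_{0j}$, and these cannot be paired in \eqref{se}. We call the scalar \emph{unexcited} when $\chi=0$. The exact solutions constructed below have this property.

Before going to higher order, let us determine the sign of the Gauss-Bonnet effect. As in \cite{haghani}, we fix $H_0$ and $\Omega_{m0}$ and adjust $\Lambda$ to $\beta$. With $y=H^2/H_0^2$ and $y_0=\Omega_{m0}a^{-3}+1-\Omega_{m0}$, equation \eqref{frid} reads $y+\beta y^2=y_0+\beta$. Therefore
\begin{align}
s\equiv-\frac{\dot H}{H^2}=\frac{3\Omega_{m0}a^{-3}}{2\,[\,y_0+\beta(1+y^2)\,]},\qquad r=1-\frac{4\beta ys}{\Gamma}.
\end{align}
If $s_0$ is the value of $s$ at $\beta=0$, both $s-s_0$ and $r-1$ have the sign of $-\beta$. The growth rate $f=d\ln|\delta_1|/d\ln a$ obeys
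\begin{align}\label{ric}
\frac{df}{d\ln a}=-f^2-2f+s(f+r).
\end{align}
Start the EGB and $\Lambda$CDM solutions at $a_\star$ with the same $\delta_1$ and the same $f>0$. By \eqref{integral}, $|\delta_1|/H$ increases, so $f$ stays finite. The $\Lambda$CDM rate $f_0$ stays positive, since the right side of \eqref{ric} is positive at $f=0$ when $\beta=0$. Wherever $f=f_0$, the two slopes differ by $(s-s_0)(1+f_0)+s(r-1)$, which has the sign of $-\beta$. It follows that for all $a>a_\star$
\begin{align}\label{compare}
\operatorname{sgn}(f-f_0)=\operatorname{sgn}\big(|\delta_1|-|\delta_1^{\Lambda\rm CDM}|\big)=-\operatorname{sgn}\beta.
\end{align}

\subsection{Exact nonlinear solutions}\label{exact}

Consider the class II Szekeres form \cite{szekeres} with comoving dust and a homogeneous scalar,
\begin{align}\label{sz}
ds^2=-dt^2+a^2\big[dx^2+dy^2+Z^2(t,x,y,z)\,dz^2\big],\qquad \phi=\ln a,
\end{align}
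where $a(t)$ solves \eqref{frid}. The surfaces of constant $z$ are totally geodesic three-dimensional FRW space-times. Every nonzero component of $\Delta R$ therefore has the index $z$ in both its upper and its lower pair. The only nonzero component of $\Delta B$ is $\Delta B^z_z=-H\dot Z/Z$, so $\hat R$ has the same structure as $\Delta R$. A generalized Kronecker delta vanishes when an index is repeated. Consequently \eqref{se} holds identically and the last term of \eqref{split} is zero. \emph{On the metrics \eqref{sz} the field equations are exactly linear in the curvature.}

With $I,J\in\{x,y\}$, the curvature components are
\begin{align}
P_{zz}=-\frac{\T Z}{Z},\qquad
\Delta R^{Iz}{}_{Jz}=\frac{H\dot Z\,\delta_{IJ}-a^{-2}\partial_I\partial_JZ}{Z},\qquad
G^0_I\propto\partial_I\dot Z.
\end{align}
Let us take
\begin{align}\label{Z}
Z=Y-F(t,z),\qquad Y=c_0(z)+c_1(z)x+c_2(z)y+\tfrac12c_3(z)(x^2+y^2).
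\end{align}
By \eqref{L}, the off-diagonal equations and the $(zz)$ equation hold identically. The remaining ones are
\begin{align}\label{szeq}
\T F+r\Big(H\dot F+\frac{c_3}{a^2}\Big)=0,\qquad
8\pi G\bar\rho\,\delta=-\frac{2\Gamma}{Z}\Big(H\dot F+\frac{c_3}{a^2}\Big).
\end{align}
Choose $F=-c_3(z)D(t)+c_4(z)H(t)$, so that $H\dot F+c_3/a^2=\dot HF$. The first equation is then \eqref{lingrowth}, and the second gives $\delta=F/Z$. We have thus obtained an exact solution of \eqref{fe} and \eqref{se} for any five functions $c_0,\dots,c_4$, in the region where $Y>0$ and $Z>0$. Its density contrast satisfies
\begin{align}\label{W}
W\equiv\frac{\delta}{1+\delta}=\frac{F}{Y},\qquad \ddot W+2H\dot W=4\pi G_{eff}\bar\rho\,W,
\end{align}
for any amplitude and any wavelength.

These solutions have no continuous symmetry in general. A generator of a symmetry preserves $t$, the flow and the axis $\partial_z$ of the shear. It is therefore the sum of a field $v(z)\partial_z$ and a fixed Killing vector of the $(x,y)$ plane. It also preserves $W$, and hence $c_4/c_3$, so $v=0$ if this ratio is strictly monotonic. The planar part must then preserve $Y$ at every $z$. This is impossible if the center $-(c_1,c_2)/c_3$ of $Y$ moves with $z$.

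For $\alpha=0$ we recover the pancake solutions of general relativity \cite{szekeres}. Class I Szekeres metrics have been studied in five-dimensional EGB gravity \cite{ghosh}. Since $W$ obeys the linear equation, \eqref{compare} applies to it unchanged. For the same growing initial data, every $\beta>0$ gives a smaller nonlinear $|\delta|$ than $\Lambda$CDM at each later value of $a$, and it postpones the shell crossing at $W=1$.

\subsection{Second and third order}\label{third}

We now consider any smooth family of solutions whose first order part is \eqref{lin} with an unexcited scalar. No symmetry is assumed, and we suppose $r\neq0$. Both $\hat\lambda$ and $b$ are $O(\epsilon^2)$, and both enter \eqref{master} quadratically. They can therefore be dropped through third order. It remains to find $\lambda$ through second order.

For this we need the spatial part of \eqref{split}, whose quadratic term involves only first order quantities. At a given point we choose the frame in which $\xi$ is diagonal. All first order tensors are then diagonal, with $\Delta B^k_k=-\lambda_k$ and $\hat R^{0k}{}_{0k}=-P_k-\lambda_k+\Delta B^0_0$ (no sums). We find
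\begin{align}
\tfrac12\big(\Delta B*(\Delta R+\hat R)\big)^1_1
&=2\Big[\Delta B^0_0(\lambda_2+\lambda_3)+\lambda_2\big(2P_3+\lambda_3-\Delta B^0_0\big)+\lambda_3\big(2P_2+\lambda_2-\Delta B^0_0\big)\Big]\nonumber\\
&=4(1+2r)\lambda_2\lambda_3+O(\epsilon^3),
\end{align}
where we used $P=r\lambda+O(\epsilon^2)$. In a general frame this term is $4(1+2r)\cof\lambda$, where $\cof$ is the cofactor matrix. Writing $\lambda=P/r+X$, the spatial field equation becomes
\begin{align}\label{X}
\tr X-X=\frac{4\alpha(1+2r)}{\Gamma r^3}\cof P+O(\epsilon^3).
\end{align}
We multiply by $P$ and take the trace, using $\tr(P\cof P)=3e_3(P)$. This gives
\begin{align}\label{PX}
e_2(P,X)=\frac{6\alpha(1+2r)}{\Gamma r^3}\,e_3(P)+O(\epsilon^4).
\end{align}
On the other hand, the braces in \eqref{master} are equal to
\begin{align}
\frac{1+3r}{r^2}\,e_2(P)+\frac{2(1+2r)}{r}\,e_2(P,X)+O(\epsilon^4).
\end{align}
Combining the last two expressions, we arrive at our main result. \emph{With an unexcited scalar, the density contrast and the tidal tensor satisfy, on all scales,}
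\begin{align}\label{law}
\tr P+\nu_2\,e_2(P)+\nu_3\,e_3(P)=4\pi G_{eff}\bar\rho\,\delta+O(\epsilon^4),\qquad
\nu_2=\frac{2\alpha(1+3r)}{\Gamma r^2},\qquad \nu_3=\frac{24\alpha^2(1+2r)^2}{\Gamma^2r^4}.
\end{align}

To turn this into a growth equation, write the velocity gradient of the dust as $H+\vartheta$. In a parallel transported frame, geodesic deviation and mass conservation give
\begin{align}
\dot\vartheta+2H\vartheta+\vartheta^2=-P,\qquad \tr\vartheta=\partial_t\ln(1-W),
\end{align}
where again $W=\delta/(1+\delta)$. The trace of the first equation is $\T W=(1-W)[\tr P-2e_2(\vartheta)]$. With \eqref{law} it becomes
\begin{align}\label{growth}
\ddot W+2H\dot W-4\pi G_{eff}\bar\rho\,W=-(1-W)\big[2e_2(\vartheta)+\nu_2e_2(P)+\nu_3e_3(P)\big]+O(\epsilon^4).
\end{align}
For the solutions \eqref{sz} the matrices $\vartheta$ and $P$ have rank one. The bracket then vanishes, in agreement with \eqref{W}.

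The right side of \eqref{growth} requires $\vartheta$ and $P$ only through second order. By \eqref{split}, the second order metric equations contain only the first order scalar. Hence the evolution of the density through third order is independent of the second and third order parts of $\phi$. These are the quantities that the standard method \cite{TTY} cannot determine.

An excited scalar can also be treated at second order, since $b=O(\epsilon^2)$ and $P=r\lambda+O(\epsilon^2)$ hold for any $\chi$. Equations \eqref{master} and \eqref{first} show that its only effect is to add
\begin{align}\label{excited}
\epsilon^2\,\frac{2\alpha(1+r)}{\Gamma a^4}\,e_2(\partial\partial\chi)
\end{align}
to the right side of \eqref{growth}.

Let us return to $\chi=0$ and take $\delta_1=D(t)\delta_0(q)$ and $\xi=D(t)\xi_0(q)$. At first order $\vartheta=-\epsilon\dot D\xi_0$ and $P=\epsilon\mu D\xi_0$. The solution of \eqref{growth} through second order is
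\begin{align}\label{second}
W=\epsilon D\delta_0+\epsilon^2\big[-U\,e_2(\xi_0)+C_+(q)D+C_-(q)H\big],\qquad
(\T-\mu)U=2\dot D^2+\nu_2\mu^2D^2,
\end{align}
where $C_\pm$ are fixed by the initial data. The function $U$ has the closed form
\begin{align}\label{U}
U=\tfrac12\big(3H^2+\dot H\big)\I_3^2+\frac{\I_3}{a^2H}-\tfrac32H\,\I_5.
\end{align}
To verify it, put $p=a^2H^2$ and $v=U/H$, so that $(\T-\mu)U=(H/p)\,\partial_t(p\dot v)$. Using \eqref{ids}, one has
\begin{align}
p\dot v&=\frac{a^2}{2}\big[(1-r)H^2\dot H-\dot H^2\big]\I_3^2+\Big(H-\frac{\dot H}{H}\Big)\I_3-\frac1{2p},\nonumber\\
\frac Hp\,\partial_t(p\dot v)&=2\Big(\dot H\I_3+\frac Hp\Big)^2+\tfrac12(r-1)(1+3r)\dot HH^2\I_3^2.
\end{align}
The last line is $2\dot D^2+\nu_2\mu^2D^2$, as required. Equation \eqref{U} extends the formula of Matsubara for general relativity \cite{matsubara}, and it gives $U=4D^2/7$ in the Einstein-de Sitter universe.

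\subsection{Subhorizon limit}\label{sub}

On subhorizon scales we use the usual quasi-static counting \cite{KKY}. Second spatial derivatives of the potentials are kept to all orders, while the potentials themselves, their time derivatives and the peculiar velocities are small. Then $P=\partial\partial\Phi/a^2$, where $g_{00}=-(1+2\Phi)$, and \eqref{law} is a nonlinear Poisson equation for $\Phi$. Together with the continuity and Euler equations it forms a closed system through third order.

It should be stressed that the matrix $X$ in \eqref{X} is in general not a Hessian. The spatial metric acquires a transverse traceless part of the same size as the second order potentials. An ansatz with only two potentials would miss its contribution to \eqref{PX}.

The system is conveniently solved in Lagrangian variables \cite{review}. Let $1+M=\partial x/\partial q$ be the deformation matrix of the flow. Then $1+\delta=1/\det(1+M)$ and $P=-(\T M)(1+M)^{-1}$. Define $d_n$ by
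\begin{align}
\det(1+M-\tau\,\T M)=\sum_{n=0}^3d_n\tau^n.
\end{align}
Multiplying \eqref{law} by $\det(1+M)$ turns it into $d_1+\nu_2d_2+\nu_3d_3=\mu(1-d_0)$. For irrotational flow we insert
\begin{align}
M=-\epsilon D\xi_0+\epsilon^2D_2N+\epsilon^3M_3,\qquad N=\partial\partial\nabla^{-2}e_2(\xi_0).
\end{align}
The second order terms give $(\T-\mu)D_2=-\mu(1-\nu_2\mu)D^2$, which is solved by $D_2=U-D^2$. The third order terms give $\tr M_3=D_{3a}\,e_3(\xi_0)+D_{3b}\,e_2(\xi_0,N)$, where
\begin{align}\label{D3}
(\T-\mu)D_{3a}=\mu\big(2-3\nu_2\mu+\nu_3\mu^2\big)D^3,\qquad
(\T-\mu)D_{3b}=2(1-\nu_2\mu)\,D\,\T D_2.
\end{align}
These equations are solved by quadrature with the Green function $a^2(t')[D(t)H(t')-H(t)D(t')]$. In the Einstein-de Sitter case they give the standard values $D_{3a}=D^3/3$ and $D_{3b}=-10D^3/21$. The antisymmetric part of $M_3$ is fixed by the absence of vorticity, as in general relativity \cite{review}.

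The displacement is now known through third order, which is all that the tree-level bispectrum and the one-loop power spectrum require. For example, dropping the homogeneous terms in \eqref{second} and passing to Eulerian coordinates gives the kernel
\begin{align}
F_2(\vec k_1,\vec k_2)=1+\frac{\vec k_1\cdot\vec k_2}{2}\Big(\frac1{k_1^2}+\frac1{k_2^2}\Big)-\frac{U}{2D^2}\Big(1-\frac{(\vec k_1\cdot\vec k_2)^2}{k_1^2k_2^2}\Big).
\end{align}

For flows independent of $z$ we can go to all orders. Consider the configurations
\begin{align}\label{2d}
ds^2=-(1+2\Phi)dt^2+a^2\big[(1-2\Psi)(dx^2+dy^2)+(1-2\Sigma)dz^2\big],\qquad \phi=\tfrac12\ln g_{zz}.
\end{align}
The metric $\tilde g$ is the product of a line and a three-dimensional space-time. So $\hat R$ has no component with an index $z$, and \eqref{se} holds identically. In particular $\hat\lambda=\mathrm{diag}(w,w,-w)$ for some function $w$.

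Let $S=\partial\partial\Sigma/a^2$. In the subhorizon limit the only components of $\Delta B$ are $\Delta B^I_J=-S_{IJ}$, and $P$ has only $(IJ)$ components. Thus $\lambda=\hat\lambda+S$, and direct substitution gives
\begin{align}\label{2dids}
e_2(P,\lambda)=e_2(P,S),\qquad e_2(\lambda)-e_2(\hat\lambda)=e_2(S),\qquad (\tr\lambda-\lambda)_{IJ}=(\tr S-S)_{IJ}.
\end{align}
In the $(IJ)$ field equation, the quadratic term of \eqref{split} is proportional to $(\Delta R+\hat R)^{0z}{}_{0z}$, which vanishes. This equation is therefore linear, and by \eqref{L} and \eqref{2dids} it says $P=rS$. The terms $O(b^2)$ in \eqref{master} are suppressed by the velocities. Hence, \emph{to all orders in $\delta$}, the subhorizon Poisson equation for two-dimensional flows is
\begin{align}\label{MA}
\frac{\nabla^2\Phi}{a^2}+\frac{\nu_2}{a^4}\big(\Phi_{xx}\Phi_{yy}-\Phi_{xy}^2\big)=4\pi G_{eff}\bar\rho\,\delta.
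\end{align}
This agrees with \eqref{law}, since $e_3(P)=0$ here.

Equation \eqref{MA} is a Monge-Amp\`ere equation. In terms of $2\times2$ matrices it reads
\begin{align}\label{MA2}
\det\Big(1+\frac{\nu_2}{a^2}\,\partial\partial\Phi\Big)=\frac{3r^2-1}{2r}+\frac{(1-r)(1+3r)}{2r}\,\frac{\rho}{\bar\rho},
\end{align}
and the right side has unit mean when $\delta$ has zero mean. We use the following theorem \cite{li}. If $h$ is a positive H\"older continuous function of unit mean on a flat torus, then $\det(1+\partial\partial v)=h$ has a $C^2$ solution with $1+\partial\partial v>0$, unique up to a constant.

For $\alpha>0$ we have $r<1$. If also $r>0$, the right side of \eqref{MA2} is positive for all $\rho\geq0$ exactly when $r>1/\sqrt3$. In this range every H\"older continuous periodic density determines a unique potential on the elliptic branch, however large its contrast. For the best fit of \cite{haghani}, $\beta=0.0015$ and $\Omega_{m0}=0.305$, the condition holds at redshifts below about $5$. For $0<r<1/\sqrt3$ ellipticity fails in deep voids, and for $\alpha<0$ it fails at high density.

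\subsection{Existence of the nonlinear solutions}\label{exist}

Because the scalar is strongly coupled, equation \eqref{se} might obstruct the perturbation series at some order. We now show that this does not happen for coplanar modes. Take a solution \eqref{lin} with $\chi=0$ that is a finite sum of modes, with nonzero wave vectors in a lattice of the $(x,y)$ plane. Let $[t_1,t_2]$ be a compact interval on which the background is regular. No subhorizon approximation is made.

We look for fields of the form
\begin{align}\label{red}
ds^2=-dt^2+\gamma_{IJ}dx^Idx^J+e^{2\phi}dz^2,\qquad u^z=0,
\end{align}
independent of $z$ and periodic in $x$ and $y$. The linear solution has this form to first order. As for \eqref{2d}, the scalar equation holds identically. Special cases of this choice of $\phi$ appear for Bianchi I and cylindrical metrics in \cite{axis}. The field equations with exactly one index $z$ hold by reflection symmetry.

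The $(IJ)$ and $(zz)$ equations are four equations for $\ddot\gamma_{IJ}$ and $\ddot\phi$. By \eqref{split} and \eqref{L}, their derivative with respect to these unknowns at the background is the map $P\mapsto\Gamma(\tr P-P)$, which is invertible. The implicit function theorem then gives $\ddot\gamma_{IJ}$ and $\ddot\phi$ as analytic functions of the other variables. Let $V$ collect the deviations from the background of $\gamma_{IJ}$, $\phi$, their first derivatives, $\rho$ and $u^I$. Adding the conservation equations of the dust, we obtain a system
\begin{align}\label{sys}
\dot V=\mathcal F(t,V,\partial_IV),\qquad \mathcal F(t,0,0)=0.
\end{align}
The function $\mathcal F$ is analytic in its last two arguments near zero, uniformly on $[t_1,t_2]$.

At $t_1$ we give $\gamma_{IJ}$, $\phi$ and their time derivatives the values of the background plus $\epsilon$ times the linear solution. The components $\E^0_\nu$ contain no second time derivatives. We can therefore define the initial $\rho$ and $u^I$ by $\E^0_\nu=8\pi G\rho u^0u_\nu$. Since $\bar\rho>0$, they are analytic functions of the metric data.

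To solve \eqref{sys} we use the Cauchy-Kovalevskaya argument with a shrinking radius of analyticity \cite{nishida}. In terms of the Fourier coefficients $V_k$, define
\begin{align}
\|V\|_j=\sum_k(1+|k|)^je^{\ell|k|}|V_k|,\qquad \ell\geq0.
\end{align}
These norms satisfy $\|VV'\|_0\leq\|V\|_0\|V'\|_0$ and $\|VV'\|_1\leq\|V\|_1\|V'\|_0+\|V\|_0\|V'\|_1$. Expanding $\mathcal F$ in its power series, we find constants $c$ and $C$, independent of $\ell$, such that $\|\mathcal F\|_1\leq C\|V\|_2$ whenever $\|V\|_1\leq c$. Choose $\ell(t)=1+C(t_2-t)$. Then
\begin{align}\label{est}
\frac{d}{dt}\|V\|_1\leq C\|V\|_2-C\sum_k|k|(1+|k|)e^{\ell|k|}|V_k|=C\|V\|_1.
\end{align}
The initial data are analytic functions of finite Fourier sums, so $\|V(t_1)\|_1=O(\epsilon)$. For complex $\epsilon$ in a small disk, \eqref{est} keeps $\|V\|_1$ below $c$ on the whole interval.

The estimate applies to every Galerkin truncation of \eqref{sys}. The truncated solutions are holomorphic in $\epsilon$, their Fourier coefficients are equicontinuous in $t$, and they decay uniformly like $e^{-|k|}$. By the Arzel\`a-Ascoli and Montel theorems, a subsequence converges to a solution of \eqref{sys} that is analytic in $x$, $y$ and $\epsilon$.

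It remains to check the constraints. The tensor $\mathcal C^\mu_\nu=\E^\mu_\nu-8\pi GT^\mu_\nu$ is conserved, and its spatial components vanish. So $\mathcal C^0_\nu$ obeys a linear homogeneous first order system with zero initial data. If it did not vanish, each Fourier mode of its lowest nonzero order in $\epsilon$ would solve a homogeneous linear ordinary differential system with zero data, a contradiction. The same uniqueness shows that the $O(\epsilon)$ part of $V$ is the given linear solution.

We have proved the following. \emph{Every finite sum of linear dust modes with $\chi=0$ and nonzero wave vectors in a plane lattice is the first term of a power series in $\epsilon$ that converges, for small $\epsilon$, to an exact solution of \eqref{fe} and \eqref{se} on the whole of $[t_1,t_2]$.} The kernels $F_2(\vec k_1,\vec k_2)$ and $F_3(\vec k_1,\vec k_2,-\vec k_2)$ involve only two wave vectors, and two non-parallel vectors always generate a plane lattice. Thus the kernels of the tree-level bispectrum and of the one-loop power spectrum describe exact solutions of the theory.

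\section{Conclusions and final remarks}\label{conclusion}

We have extended the growth equation of 4D EGB gravity from first to third order, on all scales. With an unexcited scalar, the nonlinear corrections are fixed by the two background functions $\nu_2$ and $\nu_3$, and the higher order parts of the scalar do not enter. For two-dimensional flows the subhorizon Poisson equation is known to all orders, and the relativistic perturbation series converges. For the Szekeres solutions the growth law is exact, and a positive coupling suppresses growth relative to $\Lambda$CDM at any amplitude.

These results have several limits. They concern the background with zero scalar charge. An excited scalar changes the second order growth by \eqref{excited}, so $\chi=0$ is a choice of initial state and not a consequence of the field equations. For non-coplanar modes, \eqref{law} holds for every smooth family of solutions with $\chi=0$, but we have not shown that every such linear perturbation belongs to a family. That question depends on the third order part of \eqref{se}, a degenerate equation for the second order scalar. Our existence proof is classical and uses analytic data, so it says nothing about stability or about the quantum strong coupling problem.

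Finally, we have made no fit to data. Local tests require $|\alpha|\lesssim10^{10}\,\mathrm{m}^2$ \cite{clifton}, far below the couplings probed by the growth data in \cite{haghani}, and for such values the corrections found here are too small to observe. Their interest is that they show how structure grows nonlinearly in a theory where the usual perturbation scheme is unavailable.

\end{document}
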